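\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\one}{\mathbf{1}}

\title{Constant-Factor Test Score Algorithms for\\ Stochastic Makespan Minimization on Lines and Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of selecting a prescribed number of intervals on a line, each with an independent random size, so as to minimize the expected maximum load of a point. Gupta, Kumar, Nagarajan and Shen gave an $O(\log\log m)$-approximation for a line with $m$ points and asked whether a constant factor is possible. We show that it is, by a deterministic polynomial-time algorithm, and we extend the guarantee to paths in a tree. Our approach uses per-task scores that resemble replication test scores, which evaluate a random item against as many independent copies of itself as fit in a budget. We use our scores at doubly exponential replication counts to obtain a deterministic sketch of the expected maximum load, and we optimize the sketch by dynamic programming. We also show that the linear program behind the earlier algorithm has integrality gap $\Omega(\log\log m)$, so no rounding of that program can give our result.
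\end{abstract}

\section{Introduction}

Operators of shared infrastructure often have to accept requests before they learn how demanding the requests will be. A computing service accepts reservations whose start and end times are fixed, but whose memory use is known only in distribution. A network operator admits connections along fixed routes without knowing their traffic. In both cases, the capacity that must be provided is determined by the peak load.

A basic model for such decisions was introduced by \citet{GKNS22}. The resources are the $m$ vertices of a line or a tree. Each task $j$ in a ground set $\Omega=\{1,\dots,n\}$ occupies a path $I_j$ and adds the same random size $X_j$ to every vertex of this path. Given a target $t$, the problem is to
\begin{equation}\label{eq:problem}
\text{minimize}\quad F(S)=\E\Big[\max_{v}\sum_{j\in S:\,v\in I_j}X_j\Big]\quad\text{over } S\subseteq\Omega\text{ with } |S|=t .
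\end{equation}
The sizes are independent, but the loads are not, because one task affects many vertices. A union bound over the vertices can therefore overestimate $F(S)$ badly. \citet{GKNS22} split the tasks into $O(\log\log m)$ classes and control each class separately. This gives an $O(\log\log m)$-approximation for both lines and trees, which to our knowledge is the best guarantee known. They leave open whether the problem on a line admits a constant-factor approximation.

We answer this question with per-task scores that have an analogue in stochastic utility maximization. \citet{LVY20} represent an item of cost $c_i$ by the value of $\lfloor B/c_i\rfloor$ independent replicas of it, where $B$ is the budget. They then bound the expected utility of a set from both sides by these \emph{replication test scores}. The point of resemblance is that each item has its own replication count, namely the number of its copies that fit. For an interval, the corresponding count is the number of disjoint copies that fit on the line. It measures how many independent chances tasks of that length have to produce a large value.

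Three difficulties arise in using per-task scores for~\eqref{eq:problem}. The input does not tell us the right notion of length. Fluctuations at different lengths may or may not add up, so the load allowed for each length has to vary along the line. Finally, the target $t$ must be met exactly, whereas a sketch naturally captures only a constant fraction of an optimal solution.

\subsection{Summary of our contributions}

\begin{itemize}
\item We define test scores for horizontal slices of a random size, with a separate replication count for each slice. We prove that these scores sketch the expected maximum load of intervals within constant factors (Section~\ref{sec:line}).
\item We give a deterministic polynomial-time constant-factor approximation for~\eqref{eq:problem} on a line (Theorem~\ref{thm:line}). This settles the question of \citet{GKNS22}.
\item We obtain the same guarantee for paths in a tree (Theorem~\ref{thm:tree}), again improving on $O(\log\log m)$.
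\item We raise the lower bound on the integrality gap of the relaxation of \citet{GKNS22} from $\Omega(\log^* m)$ to $\Omega(\log\log m)$, which matches their upper bound (Proposition~\ref{prop:gap}).
\end{itemize}
Our constants are very large. We chose them to keep the proofs short.

\subsection{Related work}

Test scores were proposed by \citet{KR18} for team selection. \citet{SVY21} introduced replication scores and their analysis through sketches under a cardinality constraint, and \citet{LVY20} made the replication count depend on the item. These works maximize a submodular utility. Our objective is minimized, and it is not submodular in general.

The analytic form of our scores is the effective size of \citet{Hui88}. \citet{KRT00} used it, together with a separate treatment of exceptionally large values, to obtain a constant factor for stochastic makespan on identical machines. \citet{GKNS21} did so for unrelated machines, and \citet{Mol19} and \citet{IS20} considered other norms. In all these problems the machine loads are independent. The closest work to ours is that of \citet{GKNS22}, which also covers some geometric objects in the plane. For deterministic sizes, constant-factor rounding on trees is known from \citet{CMS07}.

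Our use of doubly exponential scales, and of telescoping differences of local expected maxima, follows the generic chaining method \citep{Tal14}. For general positive processes, \citet{PP24} show that large values of the supremum have small families of witnesses. We do not use these theorems, since we need a description that can be optimized over $S$. We also borrow shifted dyadic grids \citep[see][]{Mei03}, online gradient descent \citep{Zin03}, heavy paths \citep{ST83}, and the local ratio method \citep{BBFNS01}. Building a fractional solution from an approximate optimization oracle is in the spirit of \citet{CV02}. We prove the versions of these tools that we need.

\section{Problem formulation}\label{sec:problem}

\subsection{Stochastic makespan minimization}

The input consists of a tree with $m$ vertices, nonempty paths $I_1,\dots,I_n$ viewed as vertex sets, and a target $1\le t\le n$. The sizes $X_1,\dots,X_n$ are independent and nonnegative. Each distribution is given as a finite list of rational values and probabilities. When the tree is a line, we call the paths \emph{intervals}. We write $\OPT$ for the optimal value of~\eqref{eq:problem}, and $w(S)=\sum_{j\in S}w_j$ for a weight vector $w$.

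The \emph{makespan} $F(S)$ is at least the mean load of any vertex, and at least $\E\max_{j\in S}X_j$. It is also fractionally subadditive: for coefficients $\lambda_r\geq0$,
\begin{equation}\label{eq:xos}
\one_S\le\sum_r\lambda_r\one_{S_r}\quad\Longrightarrow\quad F(S)\le\sum_r\lambda_rF(S_r).
\end{equation}
Indeed, the same inequality holds for the load of each vertex in each realization.

\subsection{Selection routines}

Our algorithm guesses the optimal value, divides all sizes by the guess, and deletes the tasks with $\E X_j>1$. We call the result a \emph{normalized} instance. A \emph{selection routine} takes a normalized instance and weights $w\geq0$, and returns a possibly empty set $S$ such that
\begin{description}
\item[(S1)] $F(S)\le2^{23}$;
\item[(S2)] $w(S)\ge1/64$ whenever some set $S^*$ has $F(S^*)\le1$ and $w(S^*)\ge48$.
\end{description}
Such a routine may lose a constant factor in both makespan and weight. Lemma~\ref{lem:boost} shows that it nevertheless suffices to meet the target $t$ exactly.

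Both of our routines end by \emph{trimming} a set. If its weight is below $1/64$, trimming returns $\emptyset$. Otherwise it returns an inclusion-minimal subset of weight at least $1/64$.

\section{A test score algorithm for intervals}\label{sec:line}

Section~\ref{sec:scores} defines the scores, Section~\ref{sec:algo} describes the selection routine, and Section~\ref{sec:guarantee} states the guarantee and outlines its proof.

\subsection{Test scores at several replication counts}\label{sec:scores}

For a random variable $Y\in[0,1]$ and $k\ge2$, let $\beta_k(Y)=\log_k\E[k^Y]$. Since $k^y\le1+(k-1)y$ on $[0,1]$,
\begin{equation}\label{eq:beta}
0\le\beta_k(Y)\le\min\{1,\,k\,\E Y\}.
\end{equation}
This is an additive form of a replication score. If $Y_1,\dots,Y_r$ are independent, then by Jensen's inequality the expected maximum of $k$ replicas of their sum is at most $1+\sum_i\beta_k(Y_i)$. Lemma~\ref{lem:prob} gives a converse.

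We use the replication counts
\[
k_\ell=2^{5^\ell}\qquad(\ell\ge0),
\]
so that $k_0=2$ and $k_{\ell+1}=k_\ell^5$. Let $L=O(\log\log n)$ be the least integer with $k_L\ge256n$, and let $\epsilon$ be the largest power of two that is at most $1/L$. A \emph{profile} is a vector $a=(a_0,\dots,a_{L-1})$ in which each entry is zero or a power of two in $[\epsilon,4]$. There are at most $(\log_2L+5)^L=n^{o(1)}$ profiles.

A profile cuts a size into slices of thickness $a_0,\dots,a_{L-1}$, from the top down. With $\tau_\ell=\sum_{h\ge\ell}a_h$, put
\[
X_{j,\ell}=\min\{(X_j-\tau_{\ell+1})^+,\,a_\ell\},\qquad\text{so that}\qquad X_j=(X_j-\tau_0)^++\sum_\ell X_{j,\ell}.
\]
The \emph{score} and the \emph{cost} of task $j$ under $a$ are
\begin{equation}\label{eq:score}
s_j(a)=\sum_{\ell:\,a_\ell>0}a_\ell\,\beta_{k_\ell}(X_{j,\ell}/a_\ell),\qquad
c_j(a)=\E(X_j-\tau_0)^++\sum_\ell k_\ell^{-31}\,\E X_{j,\ell}.
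\end{equation}
Both are computed from the distribution of $X_j$ alone. The algorithm works with a rounded score $\hat s_j(a)\in[s_j(a),s_j(a)+2/n]$ that is a multiple of $1/n$. It never evaluates $F$.

\subsection{Selecting tasks by their scores}\label{sec:algo}

A \emph{layout} of a set $S$ gives each $j\in S$ a profile $a^j$ and an interval $Q_j\supseteq I_j$, called its \emph{window}. Any two windows must be nested or disjoint. The \emph{cost} of the layout is $\sum_{j\in S}c_j(a^j)$, and its \emph{height} is
\begin{equation}\label{eq:height}
\max_v\Big(\sum_\ell\ \max_{j\in S:\,v\in Q_j}a^j_\ell\ +\sum_{j\in S:\,v\in Q_j}s_j(a^j)\Big),
\end{equation}
where an empty maximum is zero. The second term treats scores as deterministic sizes. The first term reserves room for fluctuations, once for each replication count, and all tasks at a vertex share this room.

Let $\Gamma=2^{16}$. A layout is \emph{admissible} if its height, computed with the rounded scores, is at most $\Gamma+2$. Every layout of height at most $\Gamma$ is admissible, and deleting tasks preserves admissibility. The \emph{profit} of a layout of $S$ is $w(S)$ minus its cost.

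\begin{algorithm}[ht]
\caption{Selection routine for intervals}\label{alg:line}
\begin{algorithmic}
\State Compute $\hat s_j(a)$ and $c_j(a)$ for every task $j$ and profile $a$.
\State Find an admissible layout of maximum profit by dynamic programming (Lemma~\ref{lem:dp}).
\State Trim its set of tasks and return the result.
\end{algorithmic}
\end{algorithm}

\subsection{Approximation guarantee}\label{sec:guarantee}

\begin{theorem}\label{thm:line}
There are an absolute constant $C$ and a deterministic polynomial-time algorithm that, for every instance of~\eqref{eq:problem} on a line, returns a set $S$ of $t$ tasks with $F(S)\le C\cdot\OPT$.
\end{theorem}

The proof, in Appendix~\ref{app:line}, gives $C=2^{39}$. It rests on a sketch with two sides. On one side, every layout of $S$ satisfies
\[
F(S)\le64\cdot\text{height}+\text{cost}.
\]
On the other side, if $F(S)\le1$, then for any weights a quarter of the weight of $S$ has a layout of constant height and cost.

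The second statement is the main step. We stretch the line so that length is distributed like the weight of $S$. The replication count for the bottom slice of a task is then polynomially related to the number of its copies that fit on the stretched line. We choose the slice thicknesses by how much the expected maximum drops as we zoom in on the task. These drops telescope, which avoids paying for each of the $L$ counts. We obtain a bound on the expression in~\eqref{eq:height} on average over the line. Because length reflects weight, Markov's inequality turns it into a bound on the height for a constant fraction of the weight.

\section{Paths in a tree}\label{sec:tree}

We split the tree into downward paths and compute a layout on each. A task that leaves its own path pays for the profit that it may displace further down. The split is built together with the layouts, from the leaves upward.

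Root the tree, and let $T_v$ be the subtree of $v$. The \emph{top} of a task is its highest vertex. Each non-leaf vertex will have one \emph{heavy} child, and its other children are \emph{light}. Let $P(v)$ be the path from $v$ to a leaf through heavy children. A task $j$ with top $v$ consists of its \emph{segment} $I_j\cap P(v)$ and at most two \emph{tails}. Each tail is a downward path starting at a light vertex.

The algorithm computes a profit $p(v)\ge0$ and a mass $\mu(v)>0$ for each vertex. It stops as soon as a mass exceeds $1/k_1=1/32$. Hence every light vertex $u$ has a \emph{level} $\ell\geq0$, defined by
\[
1/k_{\ell+2}<\mu(u)\le1/k_{\ell+1}.
\]
The level of a tail is that of its first vertex. For a level-$\ell$ tail $e$ of task $j$, define $X_e=X_j$, $Y_e=\min\{X_e/2,1\}$, and
\[
\sigma_e=2\beta_{k_\ell}(Y_e),\qquad
\kappa_e=\E(X_e-2)^++k_\ell^{-31}\,\E X_e,\qquad
p(e)=\sum_{u\in e\text{ light}}p(u).
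\]
Let $\hat\sigma_e\in[\sigma_e,\sigma_e+2/n]$ be a multiple of $1/n$. The \emph{reduced weight} of task $j$ is
\begin{equation}\label{eq:reduced}
w'_j=w_j-\sum_{e\text{ tail of }j}\big(\kappa_e+\hat\sigma_e\,p(e)\big).
\end{equation}
Finally, let $U(v)$ consist of $v$ and the light vertices of $T_v\setminus\{v\}$. The paths $P(u)$ with $u\in U(v)$ partition $T_v$.

\begin{algorithm}[ht]
\caption{Selection routine for trees}\label{alg:tree}
\begin{algorithmic}
\For{each vertex $v$, children before parents}
\State If $v$ is not a leaf, make a child of largest mass heavy.
\State Compute the reduced weights of the tasks with top $v$.
\State On $P(v)$, take the segments of the tasks whose top lies on $P(v)$, with weights $w'$.
\State Find an admissible layout of maximum profit. Call its profit $p(v)$ and its task set $S_v$.
\State Set $\mu(v)=|T_v|/(64m)+\sum_{u\in U(v)}p(u)$.
\If{$\mu(v)>1/32$}
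\State Start with $K=\emptyset$, and visit each $u\in U(v)$, ancestors first.
\State Add $S_u$ to $K$ if the tails of $K$ through $u$ satisfy $\sum_e\hat\sigma_e\le1$.
\State After all visits, trim $K$ and \Return the result.
\EndIf
\EndFor
\State \Return $\emptyset$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:tree}
The conclusion of Theorem~\ref{thm:line} holds for every instance of~\eqref{eq:problem} on a tree.
\end{theorem}

The proof is in Appendix~\ref{app:tree}. Masses halve at light vertices, so a tail meets only $O(\log k_\ell)$ light vertices of level $\ell$. This leaves too few chances for fluctuations at different levels to add up. As a result, one score per tail is enough.

\section{The integrality gap of the earlier relaxation}\label{sec:gap}

For a guessed optimum of $1$, \citet{GKNS22} put $X'_j=X_j\one[X_j\le1]$ and $X''_j=X_j-X'_j$. They look for $y\in[0,1]^n$ with
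\begin{equation}\label{eq:lp}
\sum_jy_j\ge t,\qquad \sum_jy_j\,\E X''_j\le2,\qquad
\sum_{j:\,I_j\cap K\ne\emptyset}y_j\,\beta_{|K|}(X'_j)\le b|K|
\end{equation}
for all nonempty vertex sets $K$. Here $b$ is a constant and $\beta_1$ denotes the mean. They round a solution to a set of makespan $O(\log\log m)$, and they prove a gap of $\Omega(\log^*m)$. Their rounding is in fact optimal.

\begin{proposition}\label{prop:gap}
For every constant $b>0$ and infinitely many $m$, there is an instance on a line for which~\eqref{eq:lp} is feasible and $\OPT=\Omega(\log\log m)$.
\end{proposition}

In the instance, given in Appendix~\ref{app:gap}, each of $\Theta(\log\log m)$ lengths contributes a constant to the makespan. The first term of~\eqref{eq:height} accounts for this effect, and~\eqref{eq:lp} has no counterpart to it.

\section{Conclusion and future work}

Scores computed from individual distributions suffice to approximate stochastic makespan on lines and trees within a constant factor. It would be useful to reduce the constant to a practical value. Our arguments do not cover disks or other objects in the plane, because the stretching step is one-dimensional. Whether those cases admit a constant factor is a natural next question.

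\appendix

\section{Approximation guarantee for intervals}\label{app:line}

We state five lemmas, deduce Theorem~\ref{thm:line} from them, and then prove them.

\subsection{Sketching the makespan by test scores}

The first lemma collects probabilistic facts of the kind used by \citet{KRT00}.

\begin{lemma}\label{lem:prob}
Let $Y_1,\dots,Y_r\in[0,1]$ be independent, and let $k\ge2$.
\begin{enumerate}
\item[(a)] For $z\geq0$, the probability that $\sum_{i\le q}(Y_i-\beta_k(Y_i))>z$ for some $q$ is at most $k^{-z}$.
\item[(b)] Consider $N$ disjoint groups of indices, each with $\sum_i\beta_k(Y_i)\ge2$. If the probability that some group has $\sum_iY_i>1$ is at most $1/2$, then $N\le2k^2$.
\item[(c)] If $Z_1,\dots,Z_r\ge0$ are independent and $\E\max_iZ_i\le b$, then $\sum_i\E(Z_i-2b)^+\le2b$.
\end{enumerate}
\end{lemma}

The next two lemmas are the two sides of the sketch.

\begin{lemma}\label{lem:upper}
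If a set $S$ of intervals has a layout of height $h$ and cost $c$, then $F(S)\le64h+c$.
\end{lemma}

\begin{lemma}\label{lem:lower}
Let $S$ be a set of at most $n$ intervals with $F(S)\le1$, and let $w\ge0$. Some $S'\subseteq S$ with $w(S')\ge w(S)/4$ has a layout of height at most $\Gamma$ and cost at most $9$.
\end{lemma}

The last two lemmas are algorithmic.

\begin{lemma}\label{lem:dp}
For rational weights of any sign, an admissible layout of maximum profit can be found in polynomial time.
\end{lemma}

\begin{lemma}\label{lem:boost}
On lines or on trees, a deterministic polynomial-time selection routine yields a deterministic polynomial-time $2^{39}$-approximation for~\eqref{eq:problem}.
\end{lemma}

\subsubsection{Proof of Theorem~\ref{thm:line}}

By Lemmas~\ref{lem:dp} and~\ref{lem:boost}, it suffices to check (S1) and (S2) for Algorithm~\ref{alg:line}. Every task of an optimal layout has $c_j(a^j)\le w_j$, since otherwise deleting it would increase the profit. Remove one task from a nonempty output. The rest has weight below $1/64$, and hence cost below $1$. By Lemma~\ref{lem:upper} and~\eqref{eq:xos}, the output has makespan at most $64(\Gamma+2)+1+1\le2^{23}$. This proves (S1).

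If $F(S^*)\le1$ and $w(S^*)\ge48$, then Lemma~\ref{lem:lower} gives an admissible layout of profit at least $12-9=3$. So the optimal layout has weight at least $3$, which proves (S2). \qed

\subsection{Proofs of lemmas}

\subsubsection{Proof of Lemma~\ref{lem:prob}}

The sequence $W_q=k^{\sum_{i\le q}(Y_i-\beta_k(Y_i))}$ is a nonnegative martingale with mean $1$. Part (a) is its maximal inequality.

For (b), form this martingale for one group. Stop it when the partial sum of the $Y_i$ first exceeds $1$, or at the end of the group if this never happens. In the first case the stopped value is at most $k^2$. In the second it is at most $k^{1-2}\le1/2$. The stopped value has mean $1$, so the first case has probability at least $1/(2k^2)$. By independence of the groups, $1/2\le(1-1/(2k^2))^N\le e^{-N/(2k^2)}$. Hence $N\le2k^2$.

For (c), we may assume $b>0$. With probability at least $1/2$, all $Z_i$ are at most $2b$. Therefore
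\[
b\ge\sum_i\E\big[Z_i\one[Z_i>2b]\big]\,\bbP[Z_h\le2b\text{ for all }h\ne i]\ge\tfrac12\sum_i\E(Z_i-2b)^+ .
\]
\qed

\subsubsection{Proof of Lemma~\ref{lem:upper}}

Order the tasks by nonincreasing window size. Fix $\ell$ and $\theta>0$, and consider the class of tasks with $a^j_\ell=\theta$. For these tasks put $Y_j=X_{j,\ell}/\theta$ and $\beta_j=\beta_{k_\ell}(Y_j)$. Let $B_{j,\ell}$ be the event that $\sum_i(Y_i-\beta_i)>31$, where $i$ ranges over the earlier tasks of the class with $Q_i\supseteq Q_j$. This event is independent of $X_j$. By Lemma~\ref{lem:prob}(a), it has probability at most $k_\ell^{-31}$.

Fix a vertex $v$. Let $j_1,\dots,j_r$ be the tasks of the class whose windows contain $v$, in order, and suppose $r\ge1$. Their windows are nested, so $B_{j_q,\ell}$ concerns exactly $j_1,\dots,j_{q-1}$. Take the last $q$ for which this event fails. Such a $q$ exists, because the event fails for $q=1$. The terms $Y_i-\beta_i$ before $j_q$ sum to at most $31$, and the term of $j_q$ is at most $1$. Hence
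\[
\sum_{q=1}^rX_{j_q,\ell}\ \le\ 32\theta+\sum_{q=1}^r\theta\beta_{j_q}+\sum_{j\text{ in the class}}X_{j,\ell}\one[B_{j,\ell}].
\]
Now sum over $\ell$ and over the values $\theta$ that occur at $v$. Distinct powers of two sum to at most twice the largest of them. Since $I_j\subseteq Q_j$, the load of $v$ is at most
\[
64h+\sum_{j\in S}\Big((X_j-\tau^j_0)^++\sum_{\ell:\,a^j_\ell>0}X_{j,\ell}\one[B_{j,\ell}]\Big),
\]
where $\tau^j$ denotes the thresholds of $a^j$. The sum does not depend on $v$, and its mean is at most $c$. \qed

\subsubsection{Proof of Lemma~\ref{lem:lower}}

We may assume $w(S)>0$.

\paragraph{Step 1: Stretching the line.}
All real intervals below are half-open. Give each $j\in S$ a private real interval $O_j$ of length $(w_j/w(S)+1/n)/64$. Replace each vertex by a \emph{block}, made of an interval of length $1/(64m)$ followed by the intervals $O_j$ of the tasks that start at this vertex. Place the blocks consecutively from $0$. They lie in $[0,1/16)$. Let $\hat I_j\supseteq O_j$ be the union of the blocks of $I_j$.

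Let $2^{-d}$ be the power of two in $[4|\hat I_j|,8|\hat I_j|)$. The grids $2^{-d}\mathbb Z$ and $\frac13+2^{-d}\mathbb Z$ are at distance $2^{-d}/3$ from each other. So $\hat I_j$ avoids one of them, and it lies in an interval $C_j$ between consecutive points of that grid. One of the shifts $0$ and $\frac13$ works for a set $S_1\subseteq S$ with $w(S_1)\ge w(S)/2$. From now on we consider only tasks of $S_1$, and a \emph{cell} is a dyadic interval with this shift. Any two cells are nested or disjoint.

Since $|C_j|/16<|\hat I_j|/2$, there is a cell $D_j\subseteq\hat I_j$ with $|D_j|=|C_j|/16$. We have $1/(256n)\le|D_j|<1/32$. Define the \emph{level} $\ell(j)\in\{0,\dots,L-1\}$ by
\[
1/k_{\ell(j)+2}\le|D_j|<1/k_{\ell(j)+1}.
\]
An \emph{$\ell$-cell} is a cell of length $1/k_\ell$. All blocks lie in one cell of length $1$, so at most $k_\ell$ of the $\ell$-cells meet them.

\paragraph{Step 2: Drops of the expected maximum.}
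For $A\subseteq S_1$, let
\[
M(A)=\max_x\sum_{j\in A:\,x\in D_j}X_j .
\]
Then $\E M(A)\le F(S)\le1$. For a cell $J$, let $V(J)=\E M(\{j:D_j\subsetneq J\})$. This function lies in $[0,1]$ and is monotone under inclusion. We claim that for every cell $J$ and every $b\ge0$,
\begin{equation}\label{eq:growth}
\E M(A)\le b,\qquad\text{where } A=\{j:\ D_j\subsetneq J,\ V(J)-V(D_j)\le b\}.
\end{equation}

Suppose $A\neq\emptyset$. Sizes are nonnegative, so $M(A)$ is attained on an inclusion-minimal member $D^*$ of $\{D_j:j\in A\}$. The load of $A$ is constant on $D^*$. Choose $D^*$ as a function of $(X_j)_{j\in A}$. By minimality, no task with $D_j\subsetneq D^*$ belongs to $A$. Therefore
\[
M(\{j:D_j\subsetneq J\})\ge M(A)+M(\{j:D_j\subsetneq D^*\}).
\]
Given $(X_j)_{j\in A}$, the last term has mean $V(D^*)\ge V(J)-b$. Taking expectations proves~\eqref{eq:growth}.

Next, group the tasks with $D_j\subsetneq J$ according to the value $b\in\{1,\frac12,\frac14,\dots\}$ for which $V(J)-V(D_j)\in(b/2,b]$. By~\eqref{eq:growth}, tasks with $V(D_j)=V(J)$ have size zero almost surely. Applying~\eqref{eq:growth} and Lemma~\ref{lem:prob}(c) to each group gives
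\begin{equation}\label{eq:excess}
\sum_{j:\,D_j\subsetneq J}\E\big(X_j-4(V(J)-V(D_j))\big)^+\le\sum_b2b=4 .
\end{equation}

\paragraph{Step 3: Profiles and their cost.}
For $\ell\le\ell(j)+1$, let $J^j_\ell$ be the $\ell$-cell containing $D_j$. This containment is strict. Put $J^j_{\ell(j)+2}=D_j$. For $\ell\le\ell(j)$, let $a^j_\ell$ be the least power of two that is at least
\[
\max\big\{\epsilon,\ 4\big(V(J^j_\ell)-V(J^j_{\ell+2})\big)\big\}.
\]
For $\ell>\ell(j)$, let $a^j_\ell=0$. This defines a profile. Telescoping and monotonicity give $\tau^j_\ell\ge4(V(J^j_\ell)-V(D_j))$ for $\ell\le\ell(j)$. Summing~\eqref{eq:excess} over the $\ell$-cells, we obtain
\[
\sum_{j:\,\ell(j)\ge\ell}\E(X_j-\tau^j_\ell)^+\le4k_\ell .
\]
We use this at the indices $0$ and $\ell+1$:
\begin{equation}\label{eq:upperslices}
\sum_j\E(X_j-\tau^j_0)^+\le8,\qquad \sum_{j:\,\ell(j)>\ell}\E X_{j,\ell}\le4k_\ell^5 .
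\end{equation}
If $\ell(j)=\ell$, then $D_j$ contains an $(\ell+2)$-cell. Mean loads are at most $1$, so $\sum_{j:\ell(j)=\ell}\E X_j\le k_{\ell+2}=k_\ell^{25}$. The total cost of $S_1$ is thus at most
\[
8+\sum_\ell k_\ell^{-31}(4k_\ell^5+k_\ell^{25})\le9 .
\]

\paragraph{Step 4: The average height.}
Define
\[
G_1(x)=\sum_\ell\max_{j:\,x\in D_j}a^j_\ell,\qquad G_2(x)=\sum_{j:\,x\in D_j}s_j(a^j).
\]
Both functions vanish outside $[0,1/16)$.

Let $V_\ell(x)$ be the value of $V$ on the $\ell$-cell containing $x$. Suppose $x\in D_j$ and $\ell\le\ell(j)$. Then $J^j_\ell$ is the $\ell$-cell of $x$, and $J^j_{\ell+2}$ contains the $(\ell+2)$-cell of $x$. Hence $a^j_\ell\le\epsilon+8(V_\ell(x)-V_{\ell+2}(x))$. Summing over $\ell$ gives
\begin{equation}\label{eq:G1}
G_1(x)\le L\epsilon+16\le17 .
\end{equation}

We bound $\int G_2$ slice by slice. If $\ell<\ell(j)$, then $|D_j|\le k_\ell^{-25}$, and by~\eqref{eq:beta} slice $\ell$ adds at most $k_\ell\E X_{j,\ell}$ to the score. By~\eqref{eq:upperslices}, these slices contribute at most $\sum_\ell4k_\ell^{-19}\le1$ to the integral.

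It remains to treat the slices with $\ell=\ell(j)$. Fix $\ell$, a power of two $\theta\le4$, and an $\ell$-cell $J$, and write $k=k_\ell$. Let $A$ be the set of level-$\ell$ tasks with $a^j_\ell=\theta$ and $D_j\subseteq J$. They satisfy $V(J)-V(D_j)\le\theta/4$, so~\eqref{eq:growth} gives $\E M(A)\le\theta/4$. Their slices add $\theta g(x)$ to $G_2(x)$, where
\[
g(x)=\sum_{j\in A:\,x\in D_j}\beta_k\big(\min\{X_j/\theta,1\}\big)\le\frac k\theta\,\E M(A)\le\frac k4 .
\]
Call an $(\ell+1)$-cell \emph{bad} if $g\ge2$ at one of its points. Choose such a point in each bad cell. Each $D_j$ with $j\in A$ lies in a single $(\ell+1)$-cell, so the groups of tasks covering the chosen points are disjoint. Since $\bbP[M(A)>\theta]\le1/4$, Lemma~\ref{lem:prob}(b) shows that there are at most $2k^2$ bad cells. The integral of $\theta g$ over them is at most
\[
2k^2\cdot k^{-5}\cdot\theta k/4=\theta/(2k^2).
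\]
Summing over the at most $k$ cells $J$, then over $\theta$ and $\ell$, gives at most $\sum_\ell4/k_\ell\le3$.

Outside the bad cells we have $\theta g(x)\le2\theta$. Moreover, $g(x)=0$ unless $x\in J$ and some task with $x\in D_j$ has $a^j_\ell=\theta$. These contributions therefore sum to at most $4G_1(x)$ at each point $x$. With~\eqref{eq:G1}, we conclude that
\[
\int(G_1+G_2)\le\frac{5\cdot17}{16}+1+3\le10 .
\]

Now define $G$ like $G_1+G_2$, but with $C_j$ in place of $D_j$. Every $A\subseteq S_1$ satisfies $|\bigcup_{j\in A}C_j|\le16\,|\bigcup_{j\in A}D_j|$, because the distinct maximal cells $C_j$ are disjoint. Apply this to the superlevel sets of each maximum in $G_1$, and use $|C_j|=16|D_j|$ for $G_2$. The result is $\int G\le160$.

\paragraph{Step 5: The layout.}
Let $S'$ be the set of $j\in S_1$ such that $G(x)\le\Gamma$ for some $x\in O_j$. The intervals $O_j$ of the other tasks of $S_1$ are disjoint, so their total length is at most $160/\Gamma$. These tasks have weight at most $(64\cdot160/\Gamma)\,w(S)\le w(S)/4$. Thus $w(S')\ge w(S)/4$.

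Let $Q_j$ be the set of vertices whose blocks lie in $C_j$. Then $Q_j\supseteq I_j$, and any two windows are nested or disjoint. Consider the tasks of $S'$ whose windows contain a given vertex. Their cells $C_j$ form a chain. Let $i$ have the smallest one, and take $x\in O_i$ with $G(x)\le\Gamma$. This point lies in every cell of the chain, so the expression in~\eqref{eq:height} at the given vertex is at most $\Gamma$. The cost is at most $9$ by Step~3. \qed

\subsubsection{Proof of Lemma~\ref{lem:dp}}

The windows of any layout can be completed to a binary hierarchy, in which the line is split recursively into two intervals until single vertices remain. Replacing each window by the smallest node containing the task does not increase the height. We may therefore assume that the tasks with window $J$ lie in $J$ and, if $|J|>1$, meet both children of $J$.

A state is a triple $(J,a,z)$, where $J$ is an interval, $a$ is a profile, and $z\in[0,\Gamma+2]$ is a multiple of $1/n$. It records that the tasks placed above $J$ have profiles at most $a$ coordinatewise and total rounded score at most $z$. Its value is the largest profit obtainable from tasks contained in $J$.

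To compute the value, try every split of $J$, every profile $a'\ge a$, and every $z'\ge z$ with $\sum_\ell a'_\ell+z'\le\Gamma+2$. Among the tasks in $J$ that meet both parts, choose a subset and profiles at most $a'$ of maximum profit, subject to total rounded score at most $z'-z$. After scaling by $n$, this is a multiple-choice knapsack problem with integer capacity $O(n)$. Add the values of the two parts in state $(a',z')$. If $|J|=1$, do the same for the tasks with $I_j=J$, without splitting.

The coordinatewise maximum of profiles is a profile, so this recursion enforces exactly the admissibility condition. The answer is the value of the whole line in state $(0,0)$. The numbers of states and choices are polynomial. \qed

\subsubsection{Proof of Lemma~\ref{lem:boost}}

Let $b_0$ be the $t$-th smallest mean size, so that $b_0\le\OPT\le tb_0$. The case $b_0=0$ is trivial. Otherwise, try the guesses $B=b_0,2b_0,4b_0,\dots$ in order. For each normalized instance, we construct a set of makespan at most $2^{38}$, which has at least $t$ tasks if $B\ge\OPT$. The first guess that produces at least $t$ tasks satisfies $B\le2\,\OPT$, and we return any $t$ of these tasks.

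\paragraph{An approximate oracle.}
Let $\alpha=2^{13}$. For nonzero weights $w\geq0$, let $W^*=\max\{w(S):F(S)\le1\}$. Single tasks are feasible, so $W^*\in[w_{\max},nw_{\max}]$. For each $W=2^qw_{\max}$ in this range, run the selection routine with weights $48w/W$, and keep the output of largest $w$-weight. Some $W$ lies in $(W^*/2,W^*]$. By (S1) and (S2), we obtain a set $S$ with
\[
F(S)\le2^{23},\qquad w(S)\ge W^*/(2\cdot48\cdot64)\ge W^*/\alpha .
\]
For $w=0$, the oracle returns $\emptyset$.

\paragraph{A fractional solution.}
Put $N=(2\alpha n)^2$, $\eta=1/(2\alpha^2n)$ and $w^1=0$. In round $r=1,\dots,N$, let $S_r$ be the oracle's output for $w^r$, and let $z^r_j=\alpha\one[j\in S_r]-1$. Let $w^{r+1}_j$ be the projection of $w^r_j-\eta z^r_j$ onto $[0,1]$. Let $y_j$ be the fraction of rounds with $j\in S_r$.

For every $x\in[0,1]$,
\[
(w^{r+1}_j-x)^2\le(w^r_j-x)^2-2\eta z^r_j(w^r_j-x)+\eta^2\alpha^2 .
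\]
Summing over $r$ gives $\frac1N\sum_rz^r_j(w^r_j-x)\le\frac1{2\eta N}+\frac{\eta\alpha^2}2=\frac1{2n}$. Taking $x=0$ and $x=1$, we obtain
\[
\frac1N\sum_r(1+w^r_jz^r_j)\le\min\{1,\alpha y_j\}+\frac1{2n}.
\]
If $B\ge\OPT$, then an optimal set $S^*$ survives normalization and has $F(S^*)\le1$. In that case every round satisfies
\[
\sum_j(1+w^r_jz^r_j)=\sum_j(1-w^r_j)+\alpha w^r(S_r)\ge\sum_{j\in S^*}(1-w^r_j)+w^r(S^*)=t .
\]
Consequently $\sum_j\min\{1,\alpha y_j\}\ge t-\frac12$.

\paragraph{Rounding.}
Let $H=\{j:y_j\ge1/(2\alpha)\}$. By~\eqref{eq:xos}, $F(H)\le2\alpha\cdot2^{23}$. Take the union of $H$ with $2\alpha$ sets drawn independently and uniformly from $S_1,\dots,S_N$. For every outcome, its makespan is at most $4\alpha\cdot2^{23}=2^{38}$.

A task $j\notin H$ is included with probability $1-(1-y_j)^{2\alpha}\ge2\alpha y_j(1-\alpha y_j)\ge\alpha y_j$. If $B\geq\OPT$, the expected size of the union is therefore at least $t-\frac12$. The method of conditional expectations finds an outcome of at least this size. The size is an integer, so it is at least $t$. \qed

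\section{Approximation guarantee for trees}\label{app:tree}

\subsection{Sketching the load of the tails}

Let $h$ be the heavy child of $v$. An admissible layout on $P(h)$ is also one on $P(v)$, with the same segments and reduced weights. So $p(v)\ge p(h)$, and therefore
\begin{equation}\label{eq:super}
\mu(v)\ge\sum_{u\text{ child of }v}\mu(u).
\end{equation}
In particular, a light vertex has at most half the mass of its parent. Along a downward path, the levels of light vertices do not decrease, and the number of light vertices of level $\ell$ is at most
\begin{equation}\label{eq:count}
\log_2k_{\ell+2}=5^{\ell+2}\le k_\ell^5 .
\end{equation}

A \emph{family} is a set of tails that contains at most one tail of each task. The sizes in a family are independent, and the tails of any set of tasks split into two families.

\begin{lemma}\label{lem:tailupper}
Every family $\mathcal E$ satisfies $\E\max_x\sum_{e\in\mathcal E:\,x\in e}(X_e-\sigma_e)\le150+\sum_{e\in\mathcal E}\kappa_e$.
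\end{lemma}

\begin{lemma}\label{lem:taillower}
If Algorithm~\ref{alg:tree} finds no mass above $1/32$, then $w'(S)\ge w(S)-8$ for every $S$ with $F(S)\le1$.
\end{lemma}

\subsubsection{Proof of Theorem~\ref{thm:tree}}

Algorithm~\ref{alg:tree} calls the dynamic program at most $m$ times. The rounded scores are multiples of $1/n$, so all profits have polynomial bit length. By Lemma~\ref{lem:boost}, it remains to verify (S1) and (S2).

\paragraph{Property (S2).}
Let $F(S^*)\le1$ and $w(S^*)\ge48$. Suppose that no mass exceeds $1/32$, and let $\rho$ be the root. By Lemma~\ref{lem:taillower}, the tasks of $S^*$ with positive reduced weight have total reduced weight at least $40$. Concatenate the paths $P(u)$, $u\in U(\rho)$, into one line. The segments of these tasks are intervals on this line, with makespan at most $1$. Lemma~\ref{lem:lower} gives a layout of height at most $\Gamma$ and profit at least $10-9=1$. Restricting its tasks and windows to each $P(u)$ gives admissible layouts. Hence $\mu(\rho)\ge\sum_{u\in U(\rho)}p(u)\ge1$, a contradiction.

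So the algorithm stops at a vertex $v$, where $\sum_{u\in U(v)}p(u)>1/32-1/64=1/64$. Call $u\in U(v)$ \emph{kept} if it passed the test for adding $S_u$ to $K$. Let $g(u)$ be the sum of $\hat\sigma_e$ over the tails of the final set $K$ through $u$. These tails come from sets $S_{u'}$ with $u'$ a proper ancestor of $u$, and such sets were decided before $u$ was visited. Thus $u$ is kept exactly when $g(u)\le1$. By~\eqref{eq:reduced},
\[
w(K)\ge\sum_{u\text{ kept}}p(u)+\sum_{u\in U(v)}g(u)p(u)\ge\sum_{u\in U(v)}p(u)>\frac1{64}.
\]

\paragraph{Property (S1).}
Let $S$ be a nonempty output with one task removed, so $w(S)<1/64$. Each task of an optimal layout has $w'_j\ge c_j(a^j)$. Hence the layout costs of $S$ and the costs $\kappa_e$ of its tails sum to less than $1$.

Consider the tasks of $S$ through a vertex. All of them contain the lowest of their tops, which we call $y$. This vertex lies on $P(u)$ for some kept $u$. A task through $y$ either has $y$ in its segment on $P(u)$, or has a tail through $u$. The maximum load is therefore at most the maximum load of the segments plus the maximum load of the tails at a kept vertex.

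The layouts on the paths $P(u)$ concatenate to a layout of height at most $\Gamma+2$. We apply Lemma~\ref{lem:upper} to it, and Lemma~\ref{lem:tailupper} to the two families of tails. Since $g(u)\le1$ at kept vertices,
\[
F(S)\le64(\Gamma+2)+2\cdot150+1+1 .
\]
The removed task adds at most $1$, and the total is below $2^{23}$. \qed

\subsection{Proofs of lemmas}

\subsubsection{Proof of Lemma~\ref{lem:tailupper}}

Order $\mathcal E$ by nondecreasing depth of the first vertex, and put $Z_e=Y_e-\sigma_e/2$. Let $B_e$ be the event that, for some vertex $x\in e$, the sum of $Z_f$ over the later tails $f$ through $x$ exceeds $74$. This event is independent of $X_e$.

Among the tails through a vertex $x$, take the first for which $B_e$ fails, if there is one. Its own term is at most $1$, and the later terms sum to at most $74$. In all cases,
\[
\sum_{e\ni x}Z_e\le75+\sum_{e\in\mathcal E}Y_e\one[B_e].
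\]
We have $X_e-\sigma_e=2Z_e+(X_e-2)^+$ and $2Y_e\le X_e$. So it suffices to prove $\bbP[B_e]\le k^{-31}$, where $e$ has level $\ell$ and $k=k_\ell$.

A later tail that meets $e$ starts on $e$, so its level is $\ell+d$ for some $d\geq0$. If $B_e$ occurs, then for some $d$ and some $x\in e$, the later tails of level $\ell+d$ through $x$ have $\sum_fZ_f>37\cdot2^{-d}$.

Fix $d$. Classify the vertices $x\in e$ by the lowest light vertex $u\in e$ of level $\ell+d$ at or above $x$. If there is no such $u$, the sum at $x$ is empty. By~\eqref{eq:count}, there are at most $5^{\ell+d+2}\le5^dk^5$ classes. Within the class of $u$, all the relevant tails start at or above $u$, so their set shrinks as $x$ descends. These sets are thus prefixes of one fixed ordering, and Lemma~\ref{lem:prob}(a) applies with parameter $k_{\ell+d}=k^{5^d}$. Using $(5/2)^d\ge1+d$, we obtain
\[
\bbP[B_e]\le\sum_{d\ge0}5^dk^5\,k^{-37(5/2)^d}\le k^{-32}\sum_{d\ge0}(5k^{-37})^d\le k^{-31}.
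\]
\qed

\subsubsection{Proof of Lemma~\ref{lem:taillower}}

It suffices to show $\sum_{e\in\mathcal E}(\kappa_e+\hat\sigma_ep(e))\le4$ for a family $\mathcal E$ of tails of $S$.

Group the light vertices of level $\ell$ by their number of light ancestors of level $\ell$. By~\eqref{eq:count}, there are at most $k_\ell^5$ groups. The vertices in a group have disjoint subtrees, so by~\eqref{eq:super} a group has at most $k_{\ell+2}=k_\ell^{25}$ members. Every level-$\ell$ tail starts at one of these vertices, and mean loads are at most $1$. Hence
\begin{equation}\label{eq:tailmass}
\sum_{e\in\mathcal E\text{ of level }\ell}\E X_e\le k_\ell^{30}.
\end{equation}
With Lemma~\ref{lem:prob}(c), this gives $\sum_e\kappa_e\le2+\sum_\ell1/k_\ell\le3$.

We next bound $\sum_e\sigma_ep(e)$, using $\sigma_e\le k_\ell\E X_e$ for a tail of level $\ell$. Call a light vertex on such a tail \emph{near} if its level is $\ell$ or $\ell+1$, and \emph{far} otherwise.

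The far vertices of a tail lie in the subtree of the first of them, so their profits sum to at most $1/k_{\ell+3}=k_\ell^{-125}$. By~\eqref{eq:tailmass}, far vertices contribute at most $\sum_\ell k_\ell^{31-125}<0.01$.

For near vertices, let $g_\ell(u)$ be the sum of $\sigma_e$ over the level-$\ell$ tails of $\mathcal E$ through $u$. Then $g_\ell(u)\le k_\ell$. Consider the maximal subtrees rooted at light vertices of level $\ell$. They are disjoint, each has mass at most $k_\ell^{-5}$, and each level-$\ell$ tail lies in one of them. Call such a subtree \emph{bad} if $g_\ell\ge4$ at one of its vertices. The maximum load of $S$ exceeds $2$ with probability at most $1/2$, so Lemma~\ref{lem:prob}(b) allows at most $2k_\ell^2$ bad subtrees. They contribute at most
\[
\sum_\ell2k_\ell^2\cdot k_\ell^{-5}\cdot k_\ell<0.51 .
\]
Elsewhere $g_\ell(u)<4$, and each light vertex is near for at most two values of $\ell$. The remaining contribution is thus at most $8\sum_{u\text{ light}}p(u)\le1/4$.

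Finally, replacing $\sigma_e$ by $\hat\sigma_e$ adds at most $n\cdot(2/n)\cdot(1/32)=1/16$. These four amounts sum to less than $1$. \qed

\section{Integrality gap}\label{app:gap}

\subsection{Proof of Proposition~\ref{prop:gap}}

For $h=1,\dots,H$, let $N_h=2^{4^h}$ and $q_h=N_h^{-1/2}$, and let $m=N_H$. Layer $h$ consists of $N_h$ equal intervals that partition the line. Each has size $\gamma Y_j$, where $\gamma=\min\{1,b/4\}$ and $Y_j$ is Bernoulli with mean $q_h$. Set $t=n$.

We check that the all-ones vector satisfies~\eqref{eq:lp}. The first two constraints are immediate. By Jensen's inequality, $\beta_k(\gamma Y_j)\le\gamma\beta_k(Y_j)$. So it is enough to show that $\sum_j\beta_k(Y_j)\le4k$ over the tasks meeting any $k$ given vertices. For $k=1$, the sum is $\sum_hq_h\le1$.

For $k\ge2$, layer $h$ contributes at most $\min\{k,N_h\}\min\{1,kq_h\}$, by~\eqref{eq:beta}. The layers with $N_h\le k$ contribute at most $2k$ in total. At most one layer has $k<N_h\le k^4$, and it contributes at most $k$. The remaining layers have $\sum_hq_h\le2/k^2$, so they contribute at most $2\le k$.

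To bound the makespan, choose nested intervals one layer at a time, starting from the whole line and preferring an interval of nonzero size. At layer $h$ there are at least $N_h^{3/4}$ candidates, whose sizes are independent of the earlier choices. One of them has nonzero size with probability at least $1-\exp(-N_h^{1/4})\ge1/2$. The chosen intervals share a vertex, so $\OPT\ge\gamma H/2=\Omega(\log\log m)$. \qed

\end{document}
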